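\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Three masses and three hyperplanes in $\R^7$]{Three masses in $\R^7$ with no equipartition\\ by three hyperplanes}
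\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An arrangement of $k$ affine hyperplanes equipartitions a mass on $\R^d$ if each of its $2^k$ orthants carries the same share of the mass.
The Gr\"unbaum--Hadwiger--Ramos problem asks for the least dimension $\Delta(j,k)$ in which any $j$ masses have a common equipartition by $k$ hyperplanes.

In 1996 Ramos conjectured that $\Delta(j,k)=\lceil (2^k-1)j/k\rceil$.
For three hyperplanes the formula is correct when $j=1$, by a theorem of Hadwiger, and when $j=2$ or $j=4$, by work of Blagojevi\'c, Frick, Haase \& Ziegler.
In 2026 Sober\'on found a counterexample with four hyperplanes, and Frick found counterexamples with two.

We decide the smallest open case for three hyperplanes.
There are three smooth log-concave masses on $\R^7$ that have no common equipartition by three hyperplanes, so that $\Delta(3,3)\geq 8$, whereas the conjectured value is $7$.
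The masses are perturbed Gaussians.
The perturbations are built from polynomials with a circle symmetry, and this allows the whole verification to be done by hand.
\end{abstract}


\maketitle

\section{Introduction and statement of the main result}
\label{sec:intro}

Let $d\geq 1$ and $k\geq 1$ be integers.
A \emph{mass} on $\R^d$ is a Borel probability measure that is absolutely continuous with respect to Lebesgue measure.
An \emph{arrangement} $\HH$ of $k$ oriented affine hyperplanes is given by unit vectors $n_1,\dots,n_k\in\R^d$ and real numbers $b_1,\dots,b_k$.
Its \emph{orthants} are the $2^k$ open, possibly empty, sets
\[
\{x\in\R^d : \sgn(\langle n_i,x\rangle-b_i)=\sigma_i \text{ for all } 1\leq i\leq k\},
\qquad \sigma\in\{-1,+1\}^k .
\]
We say that $\HH$ \emph{equipartitions} the mass $\mu$ if every orthant has measure $2^{-k}$.
By Fourier inversion on the group $\{-1,+1\}^k$, this is equivalent to
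\begin{equation}\label{eq:fourier}
\int_{\R^d}\ \prod_{i\in S}\sgn(\langle n_i,x\rangle-b_i)\,d\mu(x)=0
\qquad\text{for all }\emptyset\neq S\subseteq\{1,\dots,k\}.
\end{equation}

\medskip
For an integer $j\geq 1$, let $\Delta(j,k)$ be the least $d$ such that any $j$ masses on $\R^d$ are equipartitioned by one arrangement of $k$ hyperplanes.
By projecting the masses one sees that the same then holds in all higher dimensions.
The problem of computing $\Delta(j,k)$ goes back to Gr\"unbaum \cite{Grunbaum}, Hadwiger \cite{Hadwiger} and Ramos \cite{Ramos}; its history is described in \cite{BFHZ-survey}.
Writing $j=2^a+r$ with $0\leq r<2^a$, one has
\begin{equation}\label{eq:bounds}
\Big\lceil\frac{2^k-1}{k}\,j\Big\rceil\ \leq\ \Delta(j,k)\ \leq\ 2^{a+k-1}+r .
\end{equation}
The lower bound is due to Avis \cite{Avis} for $j=1$ and to Ramos \cite{Ramos} in general.
It compares the $(2^k-1)j$ equations \eqref{eq:fourier} with the $dk$ parameters of an arrangement.
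The upper bound was proved by Mani-Levitska, Vre\'cica \& \v{Z}ivaljevi\'c \cite{MVZ}.
Ramos proposed that the lower bound is always attained.

\begin{conjecture}[Ramos]\label{conj}
For all integers $j\geq 1$ and $k\geq 1$ one has $\Delta(j,k)=\lceil (2^k-1)j/k\rceil$.
\end{conjecture}

\medskip
In this generality the conjecture has recently been refuted.
Sober\'on \cite{Soberon} gave a computer-assisted proof that $\Delta(1,4)>4$.
Frick \cite{Frick} showed that the formula fails for $k=2$ and every $j\geq 6$ with $j\equiv 2 \pmod 4$.
For three hyperplanes, in contrast, the known values
\[
\Delta(1,3)=3,\qquad \Delta(2,3)=5,\qquad \Delta(4,3)=10
\]
all agree with the conjecture.
The first is due to Hadwiger \cite{Hadwiger}.
The other two were obtained by Blagojevi\'c, Frick, Haase \& Ziegler \cite{BFHZ}, who evaluated a relative equivariant obstruction by counting equipartitions of special masses modulo two.
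The smallest case left open is $j=3$, where \eqref{eq:bounds} gives $7\leq\Delta(3,3)\leq 9$.
It is also the first case with $k=3$ in which equations and parameters balance exactly: in $\R^7$ there are $21$ of each.
We show that the conjecture fails here.

\begin{theorem}\label{th:main}
There are three masses on $\R^7$, with smooth, positive and log-concave densities, that are not simultaneously equipartitioned by any arrangement of three affine hyperplanes.
In particular, $\Delta(3,3)\geq 8$.
\end{theorem}

\medskip
Together with \eqref{eq:bounds} this gives $\Delta(3,3)\in\{8,9\}$.
We do not determine which of the two values is correct.
In dimension seven, however, the problem for three hyperplanes is now solved, and the counterexample carries over to finite point sets.

\begin{corollary}\label{cor}
~
\begin{compactenum}[\rm\quad (a)]
\item Every collection of $j$ masses on $\R^7$ has an equipartition by three hyperplanes if and only if $j\leq 2$.
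\item There are $\beta>0$ and non-empty finite sets $P_1,P_2,P_3\subseteq\R^7$ such that every arrangement of three hyperplanes has an orthant containing at least $(\tfrac18+\beta)|P_a|$ points of some $P_a$.
\end{compactenum}
\end{corollary}

\medskip
The proof of Theorem \ref{th:main} has two steps.
\begin{compactitem}[---]
\item In Section \ref{sec:reduction} the search for a counterexample is reduced to the search for a system of equations without solutions on the manifold of orthonormal $3$-frames in $\R^5$.
Perturbing a Gaussian in order to obtain polynomial equations on frames is the method of Sober\'on \cite{Soberon}.
Using several Gaussians with affinely independent centers in order to confine the normal vectors to a subspace is taken from Frick \cite{Frick}.
\item In Section \ref{sec:proof} we construct such a system.
It has twelve real equations on a manifold of dimension twelve, and its solution set is invariant under an action of the circle without fixed points.
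One therefore expects no solutions, and the symmetry is what makes it possible to prove this.
\end{compactitem}
The standard Gaussian integrals that we use are collected in Section \ref{sec:appendix}.

\section{From equipartitions to equations on orthonormal frames}
\label{sec:reduction}

Let $n\geq 3$ be an integer, let $\gamma_n$ be the standard Gaussian density on $\R^n$, and let $V_3(\R^n)$ be the compact manifold of orthonormal frames $u=(u_1,u_2,u_3)$ in $\R^n$.
For a function $f$ that is integrable against $\gamma_n$, and for a non-empty set $S\subseteq\{1,2,3\}$, put
\[
M_S(f;u):=\int_{\R^n} f(x)\prod_{i\in S}\sgn\langle u_i,x\rangle\ \gamma_n(x)\,dx .
\]
We abbreviate $M_{\{i,l\}}$ and $M_{\{1,2,3\}}$ to $M_{il}$ and $M_{123}$.
By dominated convergence $M_S(f;u)$ is continuous in $u$.
Moreover,
\begin{equation}\label{eq:L1}
|M_S(f;u)-M_S(g;u)|\leq\int_{\R^n}|f-g|\,\gamma_n\,dx
\qquad\text{for all } u\in V_3(\R^n).
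\end{equation}

\begin{theorem}\label{th:reduction}
Let $n\geq 3$ and $j\geq 1$ be integers, and let $f_1,\dots,f_j$ be real polynomials on $\R^n$.
Assume that no frame $u\in V_3(\R^n)$ satisfies
\begin{equation}\label{eq:system}
\begin{aligned}
&M_{il}(f_1;u)=\dots=M_{il}(f_j;u) &&\text{for all } 1\leq i<l\leq 3,\text{ and}\\
&M_{123}(f_a;u)=0 &&\text{for all } 1\leq a\leq j .
\end{aligned}
\end{equation}
Then there are $j$ masses on $\R^{n+j-1}$, with smooth, positive and log-concave densities, that have no common equipartition by three hyperplanes.
\end{theorem}

\begin{proof}
Since $V_3(\R^n)$ is compact, inequality \eqref{eq:L1} shows that the assumption survives any sufficiently small change of the $f_a$ in $L^1(\gamma_n)$.
Hence there are smooth compactly supported functions $g_1,\dots,g_j$ on $\R^n$ for which the system \eqref{eq:system} has no solution either.

\medskip
Set $d:=n+j-1$, and write $x=(x',x'')\in\R^n\times\R^{j-1}=\R^d$.
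Choose affinely independent points $c_1,\dots,c_j$ in $\{0\}\times\R^{j-1}$.
For $\varepsilon>0$ let $\mu_a^{\varepsilon}$ be the mass whose density is proportional to
\[
\big(1+\varepsilon g_a(x')\big)\,\gamma_d(x-c_a).
\]
For small $\varepsilon$ this density is smooth and positive.
It is also log-concave, because the Hessian of $\log(1+\varepsilon g_a)$ is uniformly $O(\varepsilon)$.
We claim that for all sufficiently small $\varepsilon$ these masses have no common equipartition.

\medskip
Suppose instead that an equipartition exists for every $\varepsilon$ in a sequence tending to zero.
Let $n_i$ and $b_i$, for $1\leq i\leq 3$, describe its hyperplanes; their dependence on $\varepsilon$ is suppressed in the notation.
Put
\[
\rho_{il}:=\langle n_i,n_l\rangle,
\qquad
\delta_{ia}:=b_i-\langle n_i,c_a\rangle,
\qquad
\delta_a:=(\delta_{1a},\delta_{2a},\delta_{3a}).
\]
Let $X$ be a standard Gaussian vector in $\R^d$, and define
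\[
G_S(\rho,\delta_a):=\E\prod_{i\in S}\sgn(\langle n_i,X\rangle-\delta_{ia}),
\qquad
R_{S,a}:=\E\Big[g_a(X')\prod_{i\in S}\sgn(\langle n_i,X\rangle-\delta_{ia})\Big].
\]
Because $c_a'=0$, the equations \eqref{eq:fourier} for $\mu_a^{\varepsilon}$ read
\begin{equation}\label{eq:GR}
G_S(\rho,\delta_a)=-\varepsilon R_{S,a}
\qquad\text{for all }\emptyset\neq S\subseteq\{1,2,3\}.
\end{equation}
The numbers $R_{S,a}$ are bounded independently of $\varepsilon$.

\medskip
We now apply Lemma \ref{lem:orthant}.
By part (a), equation \eqref{eq:GR} for $|S|=1$ gives $\delta_{ia}=O(\varepsilon)$.
Thus $\langle n_i,c_a-c_1\rangle=O(\varepsilon)$ for all $a$.
The vectors $c_a-c_1$ span $\{0\}\times\R^{j-1}$, so $n_i''\to 0$.
By part (b), equation \eqref{eq:GR} for $|S|=2$ gives $\rho_{il}=O(\varepsilon)$.
After passing to a subsequence, we may therefore assume that $n_i\to(u_i,0)$ for some frame $u\in V_3(\R^n)$.
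Dominated convergence yields
\[
R_{S,a}\longrightarrow M_S(g_a;u).
\]
Finally, part (c) turns \eqref{eq:GR} into
\[
R_{\{i,l\},a}=-\frac{2}{\pi}\cdot\frac{\rho_{il}}{\varepsilon}+O(\varepsilon)
\qquad\text{and}\qquad
R_{\{1,2,3\},a}=O(\varepsilon).
\]
The term $\rho_{il}/\varepsilon$ does not depend on $a$.
In the limit we find that $u$ solves \eqref{eq:system} for $g_1,\dots,g_j$, which is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{th:main}}
\label{sec:proof}

We apply Theorem \ref{th:reduction} with $n=5$ and $j=3$.
Identify $\R^5$ with $\C\times\C\times\R$, with coordinates $(w,z,t)$ and scalar product
\[
\langle (w,z,t),(w',z',t')\rangle=\Re(w\overline{w'})+\Re(z\overline{z'})+tt' .
\]
The vectors of a frame $u\in V_3(\R^5)$ are written as $u_i=(w_i,z_i,t_i)$, and $\ii$ denotes the imaginary unit.

\medskip
Let $A$ be a homogeneous polynomial on $\R^5$ with real or complex coefficients.
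We write $[A]_{pqr}(u)$ for the coefficient of $\lambda_1^p\lambda_2^q\lambda_3^r$ in the polynomial $A(\lambda_1u_1+\lambda_2u_2+\lambda_3u_3)$ in the real variables $\lambda_1,\lambda_2,\lambda_3$.
We also set $\widehat A:=\exp(-\tfrac12\nabla^2)A$, where $\nabla^2$ is the Laplacian.
The exponential series is finite, so $\widehat A$ is again a polynomial.

\medskip
The construction uses the four homogeneous polynomials
\[
Q:=z^2-2tw,\qquad C:=zw^2,\qquad T:=t^3,\qquad L:=t^2\,\Im(z^2\overline w).
\]
For a real parameter $\eta$, to be chosen later, let
\begin{equation}\label{eq:f}
f_1:=\widehat T-\eta\,\widehat L,\qquad
f_2:=\Re(\widehat Q+\widehat C),\qquad
f_3:=\Im(\widehat Q+\widehat C).
\end{equation}
Put $\kappa:=\sqrt{2/\pi}$ and
\[
\Lambda(u):=[L]_{311}(u)+[L]_{131}(u)+[L]_{113}(u).
\]
Lemma \ref{lem:hermite} gives
\begin{align*}
M_{il}(f_1;u)&=0,\\
M_{il}(f_2+\ii f_3;u)&=2\kappa^2\,(z_iz_l-t_iw_l-t_lw_i),\\
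M_{123}(f_2+\ii f_3;u)&=2\kappa^3\,(z_1w_2w_3+w_1z_2w_3+w_1w_2z_3),\\
M_{123}(f_1;u)&=\kappa^3\,\big(6t_1t_2t_3+\eta\Lambda(u)\big).
\end{align*}
For the polynomials \eqref{eq:f}, the system \eqref{eq:system} therefore consists of the equations
\begin{align}
z_iz_l&=t_iw_l+t_lw_i \qquad\text{for all }1\leq i<l\leq 3,\label{eq:Q}\\
0&=z_1w_2w_3+w_1z_2w_3+w_1w_2z_3,\label{eq:C}\\
0&=6t_1t_2t_3+\eta\Lambda(u).\label{eq:T}
\end{align}

\begin{remark}
Assign to $u_i$ the polynomial $p_i(y):=w_i+z_iy-t_iy^2$.
Then \eqref{eq:Q} says that $p_ip_l$ has no quadratic term, and \eqref{eq:C} says that $p_1p_2p_3$ has no linear term.
Using multiplication of polynomials to construct symmetric maps with few zeros is a classical idea that goes back to Hopf \cite{Hopf}.
\end{remark}

\medskip
Define the compact sets
\[
Z:=\{u\in V_3(\R^5): u\text{ satisfies \eqref{eq:Q} and \eqref{eq:C}}\},
\qquad
Z_0:=\{u\in Z: t_1t_2t_3=0\}.
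\]
The circle $S^1$ acts on $\R^5$ by the isometries
\[
(w,z,t)\longmapsto(e^{2\ii\theta}w,\ e^{\ii\theta}z,\ t).
\]
This multiplies $Q$ by $e^{2\ii\theta}$ and $C$ by $e^{5\ii\theta}$, and it leaves $T$ and $L$ unchanged.
Let
\[
\Gamma:=S^1\times\big((\Z/2)^3\rtimes\Sym_3\big)
\]
act on $V_3(\R^5)$, where the second factor permutes the vectors of a frame and changes their signs.
The sets $Z$ and $Z_0$ and the function $|\Lambda|$ are $\Gamma$-invariant.

\medskip
One frame plays a special role.
Let $\varphi:=(\sqrt5-1)/2$.
The roots of $x^2+x-1$ are then $\varphi$ and $-\varphi^{-1}=-1-\varphi$.
Define $u^*=(u_1^*,u_2^*,u_3^*)$ by
\begin{equation}\label{eq:ustar}
u_1^*:=\frac{(\ii,\ \ii\varphi^{1/2},\ 0)}{\sqrt{1+\varphi}},\qquad
u_2^*:=\frac{(1,\ \varphi^{3/2},\ \varphi^2)}{\sqrt{1+\varphi^2}},\qquad
u_3^*:=\frac{(1,\ -\varphi^{-1/2},\ -1)}{\sqrt{1+\varphi^{-2}}}.
\end{equation}
Substitution, using $\varphi+\varphi^2=1$, shows that these vectors are orthonormal and that $u^*\in Z_0$.

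\medskip
Theorem \ref{th:main} will follow from two propositions.
The first describes the solutions of \eqref{eq:Q}--\eqref{eq:T} for $\eta=0$, and shows that they are separated from the rest of $Z$.

\begin{proposition}\label{prop:orbit}
~
\begin{compactenum}[\rm\quad (a)]
\item The set $Z_0$ is the single orbit $\Gamma\cdot u^*$.
\item The set $Z_0$ is open in $Z$.
\end{compactenum}
\end{proposition}

\medskip
The second shows that the term of degree five removes these solutions.

\begin{proposition}\label{prop:quintic}
We have $\Lambda(u^*)\neq 0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Proposition \ref{prop:orbit}(b) the set $Z{\setminus}Z_0$ is compact.
Hence $|t_1t_2t_3|$ is bounded below on it by a positive constant.
The function $\Lambda$ is bounded, so for a sufficiently small $\eta>0$ equation \eqref{eq:T} has no solution in $Z{\setminus}Z_0$.

On $Z_0$, by Proposition \ref{prop:orbit}(a) and Proposition \ref{prop:quintic}, we have
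\[
|6t_1t_2t_3+\eta\Lambda(u)|=\eta\,|\Lambda(u^*)|>0 .
\]
Thus the system \eqref{eq:Q}--\eqref{eq:T} has no solution in $V_3(\R^5)$.
Theorem \ref{th:reduction} now provides three masses on $\R^{5+3-1}=\R^7$ with the required properties.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (a) follows from Theorem \ref{th:main} and the equality $\Delta(2,3)=5$ of \cite{BFHZ}.

For part (b), let $\mu_1,\mu_2,\mu_3$ be the masses of Theorem \ref{th:main}.
Non-zero affine functions on $\R^7$, up to positive multiples, form a sphere $S^7$.
Every point of $(S^7)^3$ defines eight orthants, and their measures depend continuously on the point.
The largest of the $24$ values $\mu_a(\text{orthant})$ always exceeds $\tfrac18$.
If all three functions are non-constant this is Theorem \ref{th:main}; otherwise at least four orthants are empty.
By compactness the largest value is at least $\tfrac18+2\beta$ for some $\beta>0$.

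Intersections of three open half-spaces form a family of finite VC-dimension.
By the uniform law of large numbers \cite{VC}, there are finite sets $P_a$ whose normalized counting measures differ from $\mu_a$ by at most $\beta$ on every member of this family.
These sets have the stated property.
\end{proof}

\medskip
It remains to prove the two propositions.

\subsection{Proof of Proposition \ref{prop:orbit}}

We first introduce coordinates on $Z$.
Then we solve the equations with $t_1=0$, and finally we linearize them at the solution.

\subsubsection{Coordinates on $Z$}

Let $u\in Z$.
We claim that $w_1w_2w_3\neq0$.

First, no vector of $u$ has $w_i=z_i=0$.
Indeed, suppose that $u_1=(0,0,\pm1)$.
Orthogonality gives $t_2=t_3=0$.
Equation \eqref{eq:Q} for the pairs $\{1,2\}$ and $\{1,3\}$ gives $w_2=w_3=0$, and for the pair $\{2,3\}$ it gives $z_2z_3=0$.
Then $u_2$ or $u_3$ vanishes, which is impossible.

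Now suppose that $w_1=0$.
Then $z_1\neq0$, and \eqref{eq:C} gives $w_2w_3=0$, say $w_2=0$.
Equation \eqref{eq:Q} for the pair $\{1,2\}$ gives $z_1z_2=0$.
Hence $w_2=z_2=0$, which we have just excluded.
By symmetry the claim follows.

\medskip
We may thus define the complex numbers
\[
\zeta_i:=\frac{z_i}{w_i},\qquad \tau_i:=\frac{t_i}{w_i},\qquad \omega_i:=\frac{w_i}{|w_i|}.
\]
They determine $u$, because $u_i$ is the unit vector in the direction of $\omega_i\cdot(1,\zeta_i,\tau_i)$.
Equations \eqref{eq:Q} and \eqref{eq:C} become
\begin{equation}\label{eq:zeta}
\zeta_i\zeta_l=\tau_i+\tau_l\quad\text{for } i<l,
\qquad\text{and}\qquad
\zeta_1+\zeta_2+\zeta_3=0 .
\end{equation}
The numbers $t_i$ are real, so
\begin{equation}\label{eq:real}
\Im(\omega_i\tau_i)=0\qquad\text{for }1\leq i\leq3 .
\end{equation}
The vectors $u_i$ are orthogonal, so
\begin{equation}\label{eq:orth}
\Re(\omega_i\overline{\omega_l}\,H_{il})=0\quad\text{for }i<l,
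\qquad\text{where}\quad
H_{il}:=1+\zeta_i\overline{\zeta_l}+\tau_i\overline{\tau_l}.
\end{equation}
Note that the element $e^{\ii\theta}\in S^1$ multiplies each $\zeta_i$ by $e^{-\ii\theta}$.

\subsubsection{The set $Z_0$ is one orbit}

Let $u\in Z_0$.
After permuting the vectors we may assume that $\tau_1=0$.
Then \eqref{eq:zeta} gives
\[
\tau_2=\zeta_1\zeta_2,\qquad \tau_3=\zeta_1\zeta_3,\qquad
\zeta_2+\zeta_3=-\zeta_1,\qquad \zeta_2\zeta_3=\tau_2+\tau_3=-\zeta_1^2 .
\]
If $\zeta_1=0$, then all $\zeta_i$ and all $\tau_i$ vanish.
This would put three orthonormal vectors into the real plane $\C\times\{0\}\times\{0\}$.
Hence $\zeta_1\neq0$, and after a rotation we may assume that $\zeta_1=s$ is real and positive.

The numbers $\zeta_2/s$ and $\zeta_3/s$ are the two roots of $x^2+x-1$.
After exchanging $u_2$ and $u_3$ if necessary, we have
\[
\zeta_2=s\varphi,\qquad \zeta_3=-s\varphi^{-1},\qquad
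\tau_2=s^2\varphi,\qquad \tau_3=-s^2\varphi^{-1}.
\]
Since $\tau_2$ and $\tau_3$ are real and non-zero, \eqref{eq:real} shows that $\omega_2,\omega_3\in\{\pm1\}$.
Next,
\[
H_{12}=1+s^2\varphi>0
\qquad\text{and}\qquad
H_{23}=1-s^2-s^4 .
\]
So \eqref{eq:orth} gives $\omega_1=\pm\ii$ and $s^2=\varphi$.
After changing signs we have $(\omega_1,\omega_2,\omega_3)=(\ii,1,1)$.
These are the coordinates of the frame \eqref{eq:ustar}, which proves part (a).

\subsubsection{The orbit is isolated}

By part (a) and $\Gamma$-invariance, it suffices to show that every $u\in Z$ that is close enough to $u^*$ lies in $S^1\cdot u^*$.
After a small rotation we may assume that $\zeta_1=s$ is real and positive.
Write
\[
\zeta_2=sx,\qquad
(\omega_1,\omega_2,\omega_3)=(\ii e^{\ii\theta_1},\ e^{\ii\theta_2},\ e^{\ii\theta_3}),
\]
with $x\in\C$ and small real numbers $\theta_1,\theta_2,\theta_3$.
Solving \eqref{eq:zeta} gives
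\begin{equation}\label{eq:param}
\begin{aligned}
\zeta_3&=-s(1+x), &\qquad \tau_1&=\tfrac12s^2(x^2+x-1),\\
\tau_2&=s^2x-\tau_1, &\qquad \tau_3&=-s^2(1+x)-\tau_1 .
\end{aligned}
\end{equation}
With this substitution, \eqref{eq:real} and \eqref{eq:orth} are six smooth real equations in the six real variables $s,\ \Re x,\ \Im x,\ \theta_1,\ \theta_2,\ \theta_3$.
The frame $u^*$ corresponds to the solution
\[
s=\varphi^{1/2},\qquad x=\varphi,\qquad \theta_1=\theta_2=\theta_3=0,
\]
at which
\[
(\tau_1,\tau_2,\tau_3)=(0,\ \varphi^2,\ -1),
\qquad
(H_{12},H_{13},H_{23})=(1+\varphi^2,\ 0,\ 0).
\]
Let $(\dot s,\dot x,\dot\theta_1,\dot\theta_2,\dot\theta_3)$ solve the linearized equations at this point.
We show in four steps that it is zero.

\smallskip
\begin{compactenum}[\rm\quad (1)]
\item From \eqref{eq:param} and $2\varphi+1=\sqrt5$ we get $\dot\tau_1=\tfrac{\sqrt5}{2}\varphi\,\dot x$.
Since $\tau_1=0$, the linearization of \eqref{eq:real} for $i=1$ is $\Re\dot\tau_1=0$.
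Hence $\dot x=\ii\xi$ for a real number $\xi$.

\smallskip
\item Since $H_{13}=0$, the linearization of \eqref{eq:orth} for the pair $\{1,3\}$ is $\Im\dot H_{13}=0$.
Differentiating $H_{13}=1-s^2(1+\overline x)+\tau_1\overline{\tau_3}$ gives
\[
\Im\dot H_{13}=\varphi\xi-\tfrac{\sqrt5}{2}\varphi\xi .
\]
Hence $\xi=0$.
It follows that $\dot x=0$ and $\dot\tau_1=0$, and that all the numbers $\dot\zeta_i$, $\dot\tau_i$ and $\dot H_{il}$ are real.

\smallskip
\item The linearizations of \eqref{eq:real} for $i=2,3$ now read $\dot\theta_i\tau_i=0$, so $\dot\theta_2=\dot\theta_3=0$.
The linearization of \eqref{eq:orth} for the pair $\{1,2\}$ reads $(\dot\theta_1-\dot\theta_2)H_{12}=0$, so $\dot\theta_1=0$.

\smallskip
\item The linearization of \eqref{eq:orth} for the pair $\{2,3\}$ reads $\dot H_{23}=0$.
For $x=\varphi$ we have $H_{23}=1-s^2-s^4$.
Since $\dot x=0$, this gives $(2s+4s^3)\dot s=0$, so $\dot s=0$.
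\end{compactenum}

\smallskip
The Jacobian of the six equations is therefore invertible.
By the inverse function theorem the solution is isolated, so the rotated frame $u$ equals $u^*$.
This proves part (b).
\qed

\subsection{Proof of Proposition \ref{prop:quintic}}

Write $u_i^*=(w_i,z_i,t_i)$ and $q_i:=Q(u_i^*)$.
From \eqref{eq:ustar} we obtain the real numbers
\[
q_1=-\frac{\varphi}{1+\varphi}=-\varphi^2,\qquad
q_2=\frac{\varphi^3-2\varphi^2}{1+\varphi^2},\qquad
q_3=\frac{\varphi^{-1}+2}{1+\varphi^{-2}}=\frac{\varphi+2\varphi^2}{1+\varphi^2}.
\]
Thus $q_2+q_3=\varphi$, and $q_1+q_2+q_3=\varphi-\varphi^2=\varphi^3$.

\medskip
Since $tw\overline w$ is real, we have $L=t^2\,\Im(Q\overline w)$.
We evaluate this at $\lambda_1u_1^*+\lambda_2u_2^*+\lambda_3u_3^*$.
By \eqref{eq:Q} the polynomial $Q$ has no mixed terms there, and so it equals $q_1\lambda_1^2+q_2\lambda_2^2+q_3\lambda_3^2$.
Furthermore $t_1=0$, and $w_2$ and $w_3$ are real.
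Hence
\[
L(\lambda_1u_1^*+\lambda_2u_2^*+\lambda_3u_3^*)
=\Im(\overline{w_1})\,\lambda_1\,(t_2\lambda_2+t_3\lambda_3)^2\,(q_1\lambda_1^2+q_2\lambda_2^2+q_3\lambda_3^2).
\]
Adding the coefficients of $\lambda_1^3\lambda_2\lambda_3$, $\lambda_1\lambda_2^3\lambda_3$ and $\lambda_1\lambda_2\lambda_3^3$, we get
\[
\Lambda(u^*)=2\,\Im(\overline{w_1})\,t_2t_3\,(q_1+q_2+q_3)=2\,\Im(\overline{w_1})\,t_2t_3\,\varphi^3 .
\]
By \eqref{eq:ustar} none of these factors vanishes.
\qed

\section{Appendix: Two lemmas on Gaussian integrals}
\label{sec:appendix}

\subsection{Signs of correlated Gaussian variables}

Let $(Y_1,Y_2,Y_3)$ be a centered, possibly degenerate, Gaussian vector with unit variances and correlations $\rho=(\rho_{12},\rho_{13},\rho_{23})$.
For $\delta\in\R^3$ and a non-empty set $S\subseteq\{1,2,3\}$, let
\[
G_S(\rho,\delta):=\E\prod_{i\in S}\sgn(Y_i-\delta_i).
\]
We denote by $\Phi$ the standard normal distribution function.

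\begin{lemma}\label{lem:orthant}
~
\begin{compactenum}[\rm\quad (a)]
\item $G_{\{i\}}(\rho,\delta)=1-2\Phi(\delta_i)$.
\item $\big|G_{\{i,l\}}(\rho,\delta)-\tfrac2\pi\arcsin\rho_{il}\big|\leq|\delta_i|+|\delta_l|$.
\item As $(\rho,\delta)\to(0,0)$ we have
\[
G_{\{i,l\}}(\rho,\delta)=\tfrac2\pi\rho_{il}+O(|\rho|^2+|\delta|^2),
\qquad
G_{\{1,2,3\}}(\rho,\delta)=O(|\rho|^2+|\delta|^2).
\]
\end{compactenum}
\end{lemma}

\begin{proof}
Part (a) is immediate.

For part (b), realize $Y_i$ and $Y_l$ as the scalar products of a planar standard Gaussian vector with two unit vectors at the angle $\arccos\rho_{il}$.
Their signs differ with probability $\tfrac1\pi\arccos\rho_{il}$.
This gives the classical formula $G_{\{i,l\}}(\rho,0)=\tfrac2\pi\arcsin\rho_{il}$.
Moving a threshold from $0$ to $\delta_i$ changes the corresponding sign with probability at most $|\delta_i|/\sqrt{2\pi}\leq|\delta_i|/2$, and the inequality follows.

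For part (c), note that for $\rho$ near $0$ the Gaussian vector has a density $p_\rho$, and that
\[
G_S(\rho,\delta)=\int_{\R^3}\ \prod_{i\in S}\sgn(y_i)\ p_\rho(y+\delta)\,dy .
\]
Differentiation under the integral sign shows that $G_S$ is smooth near $(0,0)$.
Its value and first derivatives at $(0,0)$ can be read off from the identities
\[
G_S(0,\delta)=\prod_{i\in S}\big(1-2\Phi(\delta_i)\big),\qquad
G_{\{i,l\}}(\rho,0)=\tfrac2\pi\arcsin\rho_{il},\qquad
G_{\{1,2,3\}}(\rho,0)=0 .
\]
The first holds by independence and the last by central symmetry.
Taylor's formula now gives the claim.
\end{proof}

\subsection{Sign moments of Hermite polynomials}

Recall that $\kappa=\sqrt{2/\pi}$, and that $\widehat A=\exp(-\tfrac12\nabla^2)A$.

\begin{lemma}\label{lem:hermite}
Let $A$ be a homogeneous polynomial on $\R^5$, and let $u\in V_3(\R^5)$.
\begin{compactenum}[\rm\quad (a)]
\item If $\deg A$ and $|S|$ have different parities, then $M_S(\widehat A;u)=0$.
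\item If $\deg A=2$, then $M_{12}(\widehat A;u)=\kappa^2[A]_{110}(u)$, and likewise for the other two pairs.
\item If $\deg A=3$, then $M_{123}(\widehat A;u)=\kappa^3[A]_{111}(u)$.
\item If $\deg A=5$, then $M_{123}(\widehat A;u)=-\kappa^3\big([A]_{311}(u)+[A]_{131}(u)+[A]_{113}(u)\big)$.
\end{compactenum}
\end{lemma}

\begin{proof}
Extend $u$ to an orthonormal basis of $\R^5$, and let $\lambda_1,\dots,\lambda_5$ be the corresponding coordinates.
Both the Laplacian and $\gamma_5$ have their standard form in these coordinates.
The operator $\exp(-\tfrac12\nabla^2)$ sends the monomial $\prod_i\lambda_i^{m_i}$ to the product $\prod_ih_{m_i}(\lambda_i)$ of monic Hermite polynomials.
Here $h_0(\lambda)=1$, $h_1(\lambda)=\lambda$ and $h_3(\lambda)=\lambda^3-3\lambda$.

Let $Y$ be a standard normal variable.
Then $\E\,h_m(Y)=0$ for $m\geq1$, and $\E[\sgn(Y)h_m(Y)]=0$ for even $m$.
By independence of the coordinates, a monomial can contribute to $M_S(\widehat A;u)$ only if $m_i$ is odd for all $i\in S$ and zero for all $i\notin S$.
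Since $\E|Y|=\kappa$ and $\E|Y|^3=2\kappa$, we have
\[
\E[\sgn(Y)h_1(Y)]=\kappa
\qquad\text{and}\qquad
\E[\sgn(Y)h_3(Y)]=-\kappa .
\]
All four statements follow.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Avis}
D.~Avis, \emph{Non-partitionable point sets}, Inform. Process. Lett. \textbf{19} (1984), 125--129.

\bibitem{BFHZ}
P.~V.~M. Blagojevi\'c, F.~Frick, A.~Haase, and G.~M. Ziegler, \emph{Hyperplane mass partitions via relative equivariant obstruction theory}, Doc. Math. \textbf{21} (2016), 735--771.

\bibitem{BFHZ-survey}
P.~V.~M. Blagojevi\'c, F.~Frick, A.~Haase, and G.~M. Ziegler, \emph{Topology of the Gr\"unbaum--Hadwiger--Ramos hyperplane mass partition problem}, Trans. Amer. Math. Soc. \textbf{370} (2018), 6795--6824.

\bibitem{Frick}
F.~Frick, \emph{Counterexamples to the Ramos conjecture for two hyperplanes}, preprint, 2026, arXiv:2609.26723.

\bibitem{Grunbaum}
B.~Gr\"unbaum, \emph{Partitions of mass-distributions and of convex bodies by hyperplanes}, Pacific J. Math. \textbf{10} (1960), 1257--1261.

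\bibitem{Hadwiger}
H.~Hadwiger, \emph{Simultane Vierteilung zweier K\"orper}, Arch. Math. (Basel) \textbf{17} (1966), 274--278.

\bibitem{Hopf}
H.~Hopf, \emph{Systeme symmetrischer Bilinearformen und euklidische Modelle der projektiven R\"aume}, Vierteljschr. Naturforsch. Ges. Z\"urich \textbf{85} (1940), 165--177.

\bibitem{MVZ}
P.~Mani-Levitska, S.~Vre\'cica, and R.~\v{Z}ivaljevi\'c, \emph{Topology and combinatorics of partitions of masses by hyperplanes}, Adv. Math. \textbf{207} (2006), 266--296.

\bibitem{Ramos}
E.~A. Ramos, \emph{Equipartition of mass distributions by hyperplanes}, Discrete Comput. Geom. \textbf{15} (1996), 147--167.

\bibitem{Soberon}
P.~Sober\'on, \emph{Four hyperplanes do not always equipartition a mass in $\R^4$}, preprint, 2026, arXiv:2608.23312.

\bibitem{VC}
V.~N. Vapnik and A.~Ya. Chervonenkis, \emph{On the uniform convergence of relative frequencies of events to their probabilities}, Theory Probab. Appl. \textbf{16} (1971), 264--280.

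\end{thebibliography}

\end{document}
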